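\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\upharpoonright}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\coanalytic}{{\mathbf{\Pi}_1^1}}
\newcommand{\borel}{{\mathbf{\Delta}_1^1}}
\newcommand{\baire}{{{}^\omega\omega}}
\newcommand{\cantor}{{{}^\omega 2}}
\newcommand{\Col}{\mathrm{Col}}
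\newcommand{\Th}{\mathrm{Th}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lw}{\mathrm{lw}}
\newcommand{\sdiff}{\mathbin{\triangle}}

\begin{document}

\title{How Much Is Needed to Make Equivalence Relations with All Borel Classes Borel Somewhere?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Magidor proved from a measurable cardinal above infinitely many Woodin cardinals that every equivalence relation in $L(\bbR)$ with all $\borel$ classes is $\borel$ on an $I^+$ $\borel$ set, whenever the forcing $\bbP_I$ is proper. This paper finds the exact consistency strength of that conclusion. It is a form of indescribability weaker than $\Pi^2_1$-indescribability. The case of $\analytic$ equivalence relations already has the full strength, and it fails in $L$. So a question of Kanovei, Sabok, and Zapletal is independent of $\mathsf{ZFC}$, granted the consistency of such a cardinal. The conclusion for all equivalence relations is proved in $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR$, without assuming $V = L(\mathscr{P}(\bbR))$, and in the Solovay model over a remarkable cardinal.
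\end{abstract}

\maketitle

\section{Introduction}

The starting point is a question of Kanovei, Sabok, and Zapletal. For a $\sigma$-ideal $I$, the sets outside $I$ are called $I^+$, and $\bbP_I$ is the forcing of $I^+$ $\borel$ sets under inclusion. The ideal is called proper when $\bbP_I$ is a proper forcing.

\begin{question}\label{ksz}
(\cite{KSZ}, Question 4.28) Suppose $I$ is a proper $\sigma$-ideal on $\baire$ and $E$ is a $\analytic$ equivalence relation with all $\borel$ classes. Must $E \res C$ be $\borel$ for some $I^+$ $\borel$ set $C$?
\end{question}

The answer is yes for orbit equivalence relations and for relations with countable classes \cite{KSZ}. Chan \cite{Chan} obtained a positive answer from sharps, and Drucker \cite{Drucker} from a measurable cardinal. Both arguments also handle $\coanalytic$ relations. Chan and Magidor then went far beyond the first projective level:

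\begin{theorem}\label{cm}
(\cite{CM}) Suppose there is a measurable cardinal above infinitely many Woodin cardinals. Let $I$ be proper, let $B$ be an $I^+$ $\borel$ set, and let $E \in L(\bbR)$ be an equivalence relation with all $\analytic$ ($\coanalytic$, $\borel$) classes. Then $E \res C$ is $\analytic$ ($\coanalytic$, $\borel$, respectively) for some $I^+$ $\borel$ set $C \subseteq B$.

Under $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR + V = L(\mathscr{P}(\bbR))$, the same holds for all equivalence relations.
\end{theorem}

\begin{question}
Are large cardinals needed for Question \ref{ksz}? How strong are the conclusions of Theorem \ref{cm}?
\end{question}

There are $\Delta^1_2$ counterexamples in $L$ \cite{Chan,Drucker}. Drucker also considered the stronger demand that a $\analytic$ subset of the plane with $\borel$ sections be $\borel$ on a vertical strip $C \times \baire$. He showed that this fails in $L$, and obtained a Mahlo cardinal as a lower bound for it. (See \cite{Drucker} for earlier work of Fujita and Ikegami on strips.) For $\analytic$ or $\coanalytic$ equivalence relations, the consistency of a counterexample was left open in these papers, and \cite{CM} singles it out among the open problems of the area. The first result settles it.

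\medskip\noindent\textbf{Theorem \ref{counterexample}.} In $L$, there are a $\analytic$ and a $\coanalytic$ equivalence relation, each with all $\borel$ classes, which are not $\borel$ on any nonmeager or non-null $\borel$ set.
\medskip

So no hypothesis compatible with $V = L$ implies the first conclusion of Theorem \ref{cm} outright. Such a hypothesis does give its consistency. Call $\kappa$ \emph{infinitarily indescribable} if each infinitary sentence true in $H_{\kappa^+}$ reflects to some $H_{\alpha^+}$ (Definition \ref{cardinal}). This is a variant of Cody's $\Pi^1_\xi$-indescribability for all $\xi < \kappa^+$ \cite{Cody}. It implies $\Pi^1_n$-indescribability for all $n$ and follows from $\Pi^2_1$-indescribability. The main result is:

\medskip\noindent\textbf{Theorem \ref{main}.} The following are equiconsistent over $\mathsf{ZFC}$:

(1) There is an infinitarily indescribable cardinal.

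(2) The conclusion of Theorem \ref{cm} holds for all proper $I$ and all $E \in L(\bbR)$.

(3) Question \ref{ksz} has a positive answer.

(4) The $\coanalytic$ version of Question \ref{ksz} has a positive answer.
\medskip

The ideals here are arbitrary, with no definability assumption. The second half of Theorem \ref{cm} can be improved as well:

\medskip\noindent\textbf{Theorems \ref{adr} and \ref{remarkable}.} The conclusion of Theorem \ref{cm} for all proper $I$ and all equivalence relations follows from $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR$. It also holds in the $L(\bbR)$ of the L\'evy collapse of a remarkable cardinal over $L$.
\medskip

The exact strength of this choiceless statement is not determined here. For definable ideals with his universality property, Schilhan \cite{Schilhan} has proved related uniformization theorems in the Solovay model and under $\mathsf{AD}^+$. See also \cite{NN1} for absoluteness under $\mathsf{AD}^+$.

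Section \ref{basics} fixes notation and introduces the large cardinal. Section \ref{example} turns subsets of the plane into equivalence relations and gives the counterexample in $L$. Section \ref{upper} builds the model for Theorem \ref{main}, and Section \ref{lower} proves the matching lower bound. Section \ref{choiceless} treats the choiceless setting. The positive results all hold for arbitrary relations with simple sections, and so also for graphs.

\section{Basics}\label{basics}

A $\sigma$-ideal contains all singletons and does not contain the whole space. Statements about $\baire$ will be transferred to other uncountable Polish spaces by Borel isomorphism. The $\borel$ set with code $p$ is $B_p$, and $\bbP_I$ is also regarded as the set of codes of $I^+$ sets. For $t \in {}^{<\omega}\omega$, let $U_t = \{x : t \subseteq x\}$. The set of codes for well-orders is $\WO \subseteq \cantor$, and $|w|$ is the order type of $w$. The transitive collapse of $X$ is $\pi_X$. A set of ordinals is \emph{almost contained} in another if it is contained in it apart from a bounded piece.

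\begin{fact}\label{properness}
$\bbP_I$ adds a point which belongs to a ground model $\borel$ set exactly when that set is in the generic filter. The ideal $I$ is proper if and only if the following holds for all large $\Xi$, all countable $M \prec H_\Xi$ with $\bbP_I \in M$, and all $B \in \bbP_I \cap M$: the $\borel$ set of $x \in B$ such that $g_x = \{p \in \bbP_I \cap M : x \in B_p\}$ is a generic filter over $M$ is $I^+$.
\end{fact}

\begin{proof}
See \cite{Zapletal}, Propositions 2.1.2 and 2.2.2.
\end{proof}

Such points $x$ are called $M$-generic. In $\mathsf{ZF} + \mathsf{DC}$ this condition, with $V_\Xi$ for $H_\Xi$, is the definition of properness, as in \cite{CM}.

\begin{definition}
$I$ \emph{canonicalizes} $R \subseteq \baire \times \baire$ if, whenever $\Gamma \in \{\analytic, \coanalytic, \borel\}$ contains every section $R_x$, each $I^+$ $\borel$ set has an $I^+$ $\borel$ subset $C$ with $R \cap (C \times \baire) \in \Gamma$.

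A relation $D$ is \emph{total} if all its sections are nonempty. $I$ \emph{uniformizes} $D$ if each $I^+$ $\borel$ set has an $I^+$ $\borel$ subset $C$ carrying a $\borel$ function $u$ with $(x,u(x)) \in D$ for all $x \in C$.
\end{definition}

\begin{lemma}\label{uniformization}
If $I$ uniformizes every total relation (in $L(\bbR)$), then $I$ canonicalizes every relation (in $L(\bbR)$).
\end{lemma}

\begin{proof}
Let $U$ be a universal $\analytic$ set. If $R$ has $\analytic$ sections, then $D = \{(x,z) : U_z = R_x\}$ is total. If $u$ uniformizes $D$ on $C$, then $R \cap (C \times \baire) = \{(x,y) : x \in C \wedge (u(x),y) \in U\}$ is $\analytic$. For $\coanalytic$ sections take complements. For $\borel$ sections apply the two cases in succession.
\end{proof}

Let $\CY = \mathscr{P}({}^{<\omega}2)$, a compact group under symmetric difference. For $z \in \cantor$, let $\hat z = \{z \res n : n \in \omega\} \in \CY$.

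\begin{fact}\label{ad coding}
(Almost disjoint coding) For $Z \subseteq \cantor$, let $\bbA_Z$ consist of the triples $(n,s,F)$ with $s \subseteq {}^{<n}2$ and $F \subseteq Z$ finite. Say that $y \in \CY$ satisfies $(n,s,F)$ if $y \cap {}^{<n}2 = s$ and $y \cap \hat z \subseteq s$ for all $z \in F$. Let $(n',s',F') \leq (n,s,F)$ if $n' \geq n$, $F' \supseteq F$, and $s'$ satisfies $(n,s,F)$.

Then $\bbA_Z$ is $\sigma$-centered. It adds a new $y \in \CY$ such that, for $z$ in the ground model, $y \cap \hat z$ is finite if and only if $z \in Z$. The generic filter is the set of conditions which $y$ satisfies.
\end{fact}

\begin{proof}
See \cite{JS}.
\end{proof}

\emph{Infinitary formulas} are built from atomic formulas of set theory, with constants for sets, using $\neg$, disjunctions $\bigvee \Phi$ of sets of formulas, and quantifiers $\exists v$. Formulas are themselves sets. In computing \emph{quantifier rank}, $\exists$ adds one, $\neg$ adds nothing, and $\bigvee$ takes the supremum.

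\begin{definition}\label{cardinal}
An inaccessible $\kappa$ is \emph{infinitarily indescribable} if the following holds. For each $a \in H_{\kappa^+}$ and each infinitary sentence $\varphi \in H_{\kappa^+}$ true in $H_{\kappa^+}$, there is $X \prec H_{\kappa^+}$ such that $a, \varphi \in X$, the set $\alpha = X \cap \kappa$ is an inaccessible cardinal below $\kappa$, $|X| = \alpha$, and $H_{\alpha^+} \models \pi_X(\varphi)$.
\end{definition}

\begin{fact}\label{ineffable}
Every $\Pi^2_1$-indescribable cardinal is infinitarily indescribable. In particular, there are infinitarily indescribable cardinals below any ineffable cardinal.
\end{fact}

\begin{proof}
Given $a$ and $\varphi$, take a transitive $N \prec H_{\kappa^+}$ containing them and a bijection $e : \kappa \to N$. Let $\epsilon$ be the pullback of $\in$ to $\kappa$. For $\alpha$ in some club $C$, the set $X = e[\alpha]$ is an elementary submodel containing $a$ and $\varphi$, with $X \cap \kappa = \alpha$. The collapse of $(\alpha, \epsilon \res \alpha)$ sends $e^{-1}(\varphi)$ to $\pi_X(\varphi)$.

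A satisfaction predicate for $H_{\kappa^+}$ is a third order object over $V_\kappa$, and its recursion clauses are second order. So it is a $\Pi^2_1$ statement that $\kappa$ is inaccessible, $C$ is unbounded, and the sentence coded by $\epsilon$ and $e^{-1}(\varphi)$ holds in $H_{\kappa^+}$. Reflecting it gives the required $\alpha$. For the last assertion, ineffable cardinals are subtle, and subtle cardinals are limits of totally indescribable cardinals \cite{Baumgartner}.
\end{proof}

\section{The Counterexample}\label{example}

The next construction transfers failures on strips to equivalence relations. It is in the spirit of \cite{KSZ}, Example 4.25, where a single non-$\borel$ ideal on $\omega$ is coded into an equivalence relation. Here a varying family of $\borel$ groups is coded instead.

\begin{definition}
Let $\CX$ be Polish and $A \subseteq \CX \times \cantor$. Let $K_x$ be the subgroup of $\CY$ generated by the finite sets and the sets $\hat z$ for $z \in A_x$. Define $E_A$ on $\CX \times \CY$ by
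$$(x,y) \ E_A \ (x',y') \Leftrightarrow x = x' \wedge y \sdiff y' \in K_x.$$
For a $\sigma$-ideal $I$ on $\CX$, let $I^*$ be generated by the $\borel$ sets $C \subseteq \CX \times \CY$ with $\{x : C_x \text{ is nonmeager}\} \in I$.
\end{definition}

\begin{lemma}\label{transfer}
(i) If $A$ is $\analytic$ ($\coanalytic$), so is $E_A$. If $A$ has $\borel$ sections, then $E_A$ has all $\borel$ classes.

(ii) If $I$ is proper, so is $I^*$.

(iii) If $E_A \res C$ is $\borel$ for some $(I^*)^+$ $\borel$ set $C$, then $A \cap (B \times \cantor)$ is $\borel$ for some $I^+$ $\borel$ set $B$.
\end{lemma}

\begin{proof}
(i) Let $K$ be the $\sigma$-compact group generated by the finite sets and all the $\hat z$. If $u$ differs finitely from $\hat z_1 \sdiff \cdots \sdiff \hat z_n$, with the $z_i$ distinct, then the $z_i$ are exactly the $z$ for which $u \cap \hat z$ is infinite. So $u \in K_x$ is equivalent to each of the following:
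\begin{gather*}
(\exists n)(\exists z_1, \dots, z_n \in A_x)(u \sdiff \hat z_1 \sdiff \cdots \sdiff \hat z_n \text{ is finite}), \\
u \in K \wedge (\forall z)(u \cap \hat z \text{ is infinite} \Rightarrow z \in A_x).
\end{gather*}
This gives both assertions. Note also that $\hat z \in K_x$ if and only if $z \in A_x$.

(ii) Category quantifiers preserve $\borel$ sets (\cite{Kechris}, 16.1). So for every $(I^*)^+$ $\borel$ set $C$ there is a basic open $U \subseteq \CY$ such that $B = \{x : C_x \text{ is comeager in } U\}$ is $I^+$ and $\borel$. Then $(B \times U) \setminus C \in I^*$. Two such rectangles are compatible exactly when they are compatible in both coordinates. Hence $\bbP_{I^*}$ is forcing equivalent to $\bbP_I$ followed by Cohen forcing.

(iii) Take $B$ and $U$ as in (ii). Membership of $y$ in $U$ depends only on $y \cap d$ for some finite $d$. Given $x \in B$ and $z \in \cantor$, let $u = \hat z \setminus d$. The map $y \mapsto y \sdiff u$ is a homeomorphism of $U$, so for comeager many $y \in U$ both $(x,y)$ and $(x, y \sdiff u)$ lie in $C$. Therefore $(x,z) \in A$ if and only if $((x,y),(x,y \sdiff u)) \in E_A \res C$ for comeager many $y \in U$. This is a $\borel$ condition on $(x,z)$.
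\end{proof}

\begin{theorem}\label{counterexample}
In $L$, there are a $\analytic$ and a $\coanalytic$ equivalence relation on $\cantor \times \CY$, each with all $\borel$ classes, which are not $\borel$ on any nonmeager or non-null $\borel$ set.
\end{theorem}

\begin{proof}
That strips give counterexamples in $L$ is due to Drucker \cite{Drucker}. Let $A = \{(x,w) : w \in \WO \wedge x \notin L_{|w|}\}$. This set is $\coanalytic$. Each section is a bounded initial segment of $\WO$, and so is $\borel$. If $A \cap (B \times \cantor)$ is $\borel$, its second projection is a $\analytic$ subset of $\WO$. By boundedness, $B \subseteq L_\beta$ for some $\beta < \omega_1$, so $B$ is countable.

Apply Lemma \ref{transfer} to $A$ and to its complement, with $I$ the meager ideal. By the Kuratowski--Ulam theorem, $I^*$ is the meager ideal. This proves the category statement.

If $C$ is non-null, the Fubini and density theorems give a basic open $U$ and a non-null $\borel$ set $B$ such that $C_x$ has relative measure greater than $1/2$ in $U$ for all $x \in B$. Now repeat the proof of Lemma \ref{transfer}(iii) with ``non-null many'' for ``comeager many'', using \cite{Kechris}, 17.25.
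\end{proof}

\section{Canonicalization for Equivalence Relations in $L(\bbR)$}\label{upper}

Throughout this section $W \models \mathsf{ZFC}$, $\kappa$ is inaccessible in $W$, and $G \subseteq \Col(\omega,{<}\kappa)$ is generic over $W$. The first lemma is a form of Solovay's analysis of $W[G]$ \cite{Solovay}.

\begin{lemma}\label{solovay}
Work in $W[G]$. Let $D$ be a total relation definable in $L(\bbR)$ from ordinals and a real $r$. Let $P$ be a countable set of codes for nonempty $\borel$ sets, preordered by inclusion. Assume that for each $n$, the $p$ with $B_p \subseteq U_t$ for some $t \in {}^n\omega$ are dense in $P$. Let $N = W(a)$, where $a$ is the transitive closure of $\{P,r\}$.

Suppose $C$ is $\borel$ and $g_x = \{p \in P : x \in B_p\}$ is $P$-generic over $N$ for all $x \in C$. Then there is a $\borel$ function $u$ on $C$ with $(x,u(x)) \in D$ for all $x \in C$.
\end{lemma}

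\begin{proof}
Inclusion between coded $\borel$ sets is absolute. So $N$ contains the order of $P$, and a $P$-name $\dot x$ for the union of all $t$ such that $B_p \subseteq U_t$ for some $p$ in the generic filter. For $x \in C$, $\dot x[g_x] = x$.

For $\mu < \kappa$ let $\bbC_\mu = \Col(\omega,a) \times \Col(\omega,{<}\mu)$. The model $N$ has only countably many subsets of $P \times \bbC_\mu$. Any $(P \times \bbC_\mu)$-extension of $N$ inside $W[G]$ has the form $W[b]$ for a bounded $b \subseteq \kappa$. By Solovay's factor theorem, $W[G]$ is a $\Col(\omega,{<}\kappa)$-extension of $W[b]$. By homogeneity there is one formula $\psi$, with $r$ and ordinals as parameters, which defines $D \cap W[b]$ in every such $W[b]$.

Let $\Delta \in N$ be the set of $p \in P$ for which there are $\mu < \kappa$, $s \in \bbC_\mu$, and a $(P \times \bbC_\mu)$-name $\dot y$ with $(p,s) \forces \psi(\dot x, \dot y)$. This set is dense. Indeed, given $p$, take $(g,e) \in W[G]$ generic over $N$ for $P \times \Col(\omega,a)$ with $p \in g$. Some $y$ satisfies $(\dot x[g], y) \in D$. It appears at a bounded stage of a $\Col(\omega,{<}\kappa)$-generic over $N[g,e]$, and some condition forces $\psi$ of it.

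Choose witnesses $\mu, s, \dot y$ for each $p \in \Delta$, and fix enumerations of all the countable sets involved. Given $x \in C$, take the first $p \in g_x \cap \Delta$, with its witnesses. Build $k \subseteq \bbC_\mu$ containing $s$ so that $g_x \times k$ is generic over $N$, by meeting the dense sets in order and always taking the first suitable condition. Then $u(x) = \dot y[g_x \times k]$ is as required.
\end{proof}

It remains to arrange that, for each proper $I$, an $I^+$ set of reals is generic over such a model $N$. This is done by a further forcing that adds no reals.

\begin{definition}\label{iteration}
Assume $\mathsf{CH}$. A \emph{stem} is a function $f$ on a countable ordinal such that each $f(\beta)$ is a countable, possibly empty, subset of ${}^\beta\beta$. A \emph{nice name} for a function $\omega_1 \to \omega_1$ is an $\omega_1$-sequence of maps from maximal antichains into $\omega_1$.

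Define $\bbQ_\xi$ by recursion on $\xi \leq \omega_2$. A condition is a function $q$ on a countable subset of $\xi$ with $q(\eta) = (f^q_\eta, Y^q_\eta)$, where $f^q_\eta$ is a stem and $Y^q_\eta$ is a countable set of nice $\bbQ_\eta$-names for functions $\omega_1 \to \omega_1$. Let $q' \leq q$ if $\dom(q') \supseteq \dom(q)$ and, for each $\eta \in \dom(q)$:

(i) $f^{q'}_\eta \supseteq f^q_\eta$ and $Y^{q'}_\eta \supseteq Y^q_\eta$.

(ii) If $\dot d \in Y^q_\eta$, $\beta \in \dom(f^{q'}_\eta) \setminus \dom(f^q_\eta)$, and $f^{q'}_\eta(\beta) \neq \emptyset$, then $q' \res \eta \forces_{\bbQ_\eta} \dot d \res \beta \in f^{q'}_\eta(\beta)$.
\end{definition}

For $\eta < \xi$, restriction shows that $\bbQ_\eta$ is a complete suborder of $\bbQ_\xi$. The coordinatewise union of a descending $\omega$-sequence is a lower bound for it. Two conditions with the same stems on their common domain are compatible, so $\mathsf{CH}$ and the $\Delta$-system lemma give the $\aleph_2$-chain condition. Hence $\bbQ_\xi \subseteq H_{\omega_2}$ for $\xi < \omega_2$, and each subset of $\omega_1$ added by $\bbQ_{\omega_2}$ is added at some stage $\xi < \omega_2$.

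Let $J$ be generic and let $F_\eta$ be the union of its stems at coordinate $\eta$. Stems can always be extended by empty values, so $F_\eta$ has domain $\omega_1$. Since any nice name can be added to $Y^q_\eta$,
\begin{equation}\label{capture}
\text{if } d \in {}^{\omega_1}\omega_1 \text{ is added by } J \res \eta \text{, then } d \res \beta \in F_\eta(\beta) \text{ for all large } \beta \text{ with } F_\eta(\beta) \neq \emptyset.
\end{equation}

From now on $\bbQ_\xi$ is computed in $W[G]$. For $\alpha < \kappa$ inaccessible in $W$, let $\bbQ^\alpha_\xi$ be the version computed in $W[G \res \alpha]$. As a predicate, a forcing stands for its order relation. The large cardinal is used only in the next lemma.

\begin{lemma}\label{reflect iteration}
Suppose $\kappa$ is infinitarily indescribable in $W$. In $W[G]$, let $\xi < \omega_2$ and $b \in H_{\omega_2}$. Then there are $\alpha < \kappa$ inaccessible in $W$, an ordinal $\bar\xi$, a transitive $\bar N$ with
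$$(\bar N, \in, \bbQ^\alpha_{\bar\xi}) \prec (H_{\omega_2}^{W[G \res \alpha]}, \in, \bbQ^\alpha_{\bar\xi}),$$
and an elementary $j : (\bar N, \in, \bbQ^\alpha_{\bar\xi}) \to (H_{\omega_2}, \in, \bbQ_\xi)$ with critical point $\alpha$, $j(\alpha) = \kappa$, and $b \in \mathrm{ran}(j)$.
\end{lemma}

\begin{proof}
By Definition \ref{iteration}, one first order formula defines $\leq_{\bbQ_\xi}$ over $H_{\omega_2}$ from $\xi$ and the relation $\{(\eta,u,v) : \eta < \xi \wedge u \leq_{\bbQ_\eta} v\}$. Replacing this relation by a disjunction over $\eta < \xi$ gives, by recursion, an infinitary formula defining $\leq_{\bbQ_\xi}$. Translate it by the usual forcing clauses. The result is an infinitary formula $\gamma_\xi$ which, for every inaccessible $\lambda$ of $W$ with $\xi < \lambda^+$, defines over $H^W_{\lambda^+}$ the relation
$$\Gamma^\lambda_\xi = \{(p,\sigma,\tau) : p \forces_{\Col(\omega,{<}\lambda)} \sigma \leq_{\bbQ_\xi} \tau\}.$$
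The formula does not mention $\lambda$, which is definable as the largest cardinal. The map $\xi \mapsto \gamma_\xi$ is an absolute recursion, so it commutes with transitive collapses.

Work in $W$. Let $\dot b \in H_{\kappa^+}$ be a name for $b$. Take a transitive $N \prec (H_{\kappa^+}, \in, \Gamma^\kappa_\xi)$ of size $\kappa$ containing $\kappa, \xi, \dot b$. Let $\varphi$ be the conjunction of its elementary diagram, with $\gamma_\xi$ substituted for the predicate. Apply Definition \ref{cardinal} to $\varphi$ and $(N, \Gamma^\kappa_\xi \cap N, \xi, \dot b)$, obtaining $X$ and $\alpha$. Let $\bar\xi = \pi_X(\xi)$.

The truth of $\pi_X(\varphi)$ in $H_{\alpha^+}$ says that $\pi_X(N, \in, \Gamma^\kappa_\xi \cap N) \prec (H_{\alpha^+}, \in, \Gamma^\alpha_{\bar\xi})$. Also $\pi_X^{-1}$ embeds the same structure elementarily into $(H_{\kappa^+}, \in, \Gamma^\kappa_\xi)$, and it fixes each element of $\Col(\omega,{<}\alpha)$. By the forcing theorem, both embeddings lift to $\bar N = \pi_X(N)[G \res \alpha]$.
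\end{proof}

\begin{theorem}\label{model}
Suppose $\kappa$ is infinitarily indescribable in $W$, and $J \subseteq \bbQ_{\omega_2}$ is generic over $W[G]$. In $V = W[G][J]$, every proper $\sigma$-ideal uniformizes every total relation in $L(\bbR)$, and so canonicalizes every relation in $L(\bbR)$.
\end{theorem}

\begin{proof}
$V$ and $W[G]$ have the same reals, and $\mathsf{CH}$ holds in $V$. Let $I$ be proper, let $B$ be $I^+$ and $\borel$, and let $D$ be total and definable in $L(\bbR)$ from ordinals and a real $r$. Enumerate the codes of $I^+$ sets as $(p_i : i < \omega_1)$, and write $B^i$ for $B_{p_i}$. Choose $A \subseteq \omega_1$ so that $A \cap \alpha$ codes $r$ and $(p_i : i < \alpha)$ whenever $\omega \cdot \alpha = \alpha > 0$. Fix $\eta < \omega_2$ with $A \in W[G][J \res \eta]$, and let $F = F_\eta$. Let $\Xi$ be a large regular cardinal.

\medskip\noindent\underline{Claim 1}: Each $a \in H_\Xi$ lies in a countable $M \prec H_\Xi$ such that, for $\beta = M \cap \omega_1$,
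$$\emptyset \neq F(\beta) \subseteq \{d \res \beta : d \in M \cap {}^{\omega_1}\omega_1\}.$$

Proof of Claim 1: Work in $W[G]$. Given $q$ and a name $\dot a$, take a countable $X \prec H_\Xi$ containing $q$, $\dot a$, and $\eta$. Let $\beta = X \cap \omega_1$, and let $q^*$ be the union of an $X$-generic descending sequence below $q$. Then $f^{q^*}_\eta$ has domain $\beta$, and $\emptyset \neq Y^{q^*}_\eta \subseteq X$. For each $\dot d \in Y^{q^*}_\eta$, the condition $q^* \res \eta$ decides $\dot d \res \beta$ as an element of ${}^\beta\beta$. Extend the stem at $\eta$ by putting the set of these values at $\beta$. The result extends $q^*$ and forces that $M = X[\dot J]$ is as claimed.

\medskip\noindent\underline{Claim 2}: Let $S$ be the set of $\alpha < \omega_1$ such that every $d \in {}^\alpha\alpha \cap W[A \cap \alpha]$ satisfies $d \res \beta \in F(\beta)$ for all large $\beta < \alpha$ with $F(\beta) \neq \emptyset$. Then $S$ is stationary in $V$.

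Proof of Claim 2: Each club of $V$ is added at some stage $\xi$ with $\eta < \xi < \omega_2$. So work in $W[G]$, with nice names $\dot A$ in $\bbQ_\eta$ and $\dot C$ in $\bbQ_\xi$ for characteristic functions, and with $q \in \bbQ_\xi$ forcing that $\dot C$ is a club. Apply Lemma \ref{reflect iteration} to $b = (\eta, \xi, q, \dot A, \dot C)$. Bars will denote preimages under $j$.

In $W[G]$ there is a filter $h \subseteq \bbQ^\alpha_{\bar\xi}$ which contains $\bar q$ and is generic over $W[G \res \alpha]$, since only countably many dense sets must be met. By elementarity, the maximal antichains of $\bar N$ are maximal in $\bbQ^\alpha_{\bar\xi}$. So $h \cap \bar N$ meets all of them, and in particular it is directed. Thus $j[h \cap \bar N]$ is a countable directed set. Let $q^* \leq q$ be a lower bound for it.

The map $j$ fixes stems and ordinals below $\alpha$. Hence $q^*$ forces the following: $\alpha$ is a limit point of $\dot C$; the set $\dot A \cap \alpha$ is $\bar A[h \res \bar\eta]$; and $\dot F_\eta \res \alpha$ is the function $F_{\bar\eta}$ added by $h$. In particular, $W[\dot A \cap \alpha]$ is forced to be contained in $W[G \res \alpha][h \res \bar\eta]$. Now (\ref{capture}), applied to $h$ over $W[G \res \alpha]$, shows that $q^*$ forces $\alpha \in \dot C \cap \dot S$. This proves Claim 2.

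\medskip
Call $d \in {}^\beta\beta$ \emph{descending} if $B^{d(i)} \subseteq B^i$ for all $i < \beta$. For $\gamma < \omega_1$, let $\Delta_\gamma$ be the set of $I^+$ $\borel$ sets $B'$ with the following property: there is $\beta > \gamma$ such that $F(\beta) \neq \emptyset$ and $B' \subseteq \bigcup_{i < \beta} B^{d(i)}$ for every descending $d \in F(\beta)$.

\medskip\noindent\underline{Claim 3}: Each $\Delta_\gamma$ is dense in $\bbP_I$.

Proof of Claim 3: Given $B'' \in \bbP_I$, take $M$ and $\beta$ as in Claim 1 with $B'', \gamma, I, A \in M$. By properness, the set $B'$ of $M$-generic points of $B''$ is $I^+$. Suppose $d \in M$ and $d \res \beta$ is descending. By elementarity $d$ is descending, so $\{B^{d(i)} : i < \omega_1\}$ is a dense set in $M$. Every point of $B'$ therefore lies in some $B^{d(i)}$ with $i < \beta$. So $B' \in \Delta_\gamma$.

\medskip
By Claim 2, there is a countable $M \prec H_\Xi$ containing $I, B, A, F$ with $\alpha = M \cap \omega_1 \in S$. Let $C$ be the $I^+$ $\borel$ set of $M$-generic points of $B$, and let $P = \bbP_I \cap M = \{p_i : i < \alpha\}$.

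Let $x \in C$, and let $\Delta \in W[A \cap \alpha]$ be dense in $P$. For $i < \alpha$, let $d(i)$ be the least $k$ with $p_k \in \Delta$ and $B^k \subseteq B^i$. Then $d \in W[A \cap \alpha]$. Since $\alpha \in S$, there is $\gamma < \alpha$ such that $d \res \beta \in F(\beta)$ whenever $\gamma < \beta < \alpha$ and $F(\beta) \neq \emptyset$. By Claim 3, $x$ belongs to some $B' \in \Delta_\gamma \cap M$. The least witness $\beta$ for $B'$ lies in $M$, so $\gamma < \beta < \alpha$. Hence $x \in B^{d(i)}$ for some $i < \beta$, and $g_x$ meets $\Delta$.

Thus $g_x$ is $P$-generic over $W[A \cap \alpha]$ for every $x \in C$. This model contains $P$ and $r$. Lemmas \ref{solovay} and \ref{uniformization} complete the proof.
\end{proof}

\section{The Lower Bound}\label{lower}

Until Theorem \ref{main}, assume $\mathsf{ZFC}$ and that Question \ref{ksz} or its $\coanalytic$ version has a positive answer. Applying Lemma \ref{transfer} to a set or to its complement gives:

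\medskip
$(\mathsf{R})$ If $I$ is a proper $\sigma$-ideal on $\CX$ and $A \subseteq \CX \times \cantor$ is $\coanalytic$ with $\borel$ sections, then $A \cap (B \times \cantor)$ is $\borel$ for some $I^+$ $\borel$ set $B$.
\medskip

Call a forcing \emph{small} if it has a dense subset of size at most $2^{\aleph_0}$.

\begin{lemma}\label{idealize}
Let $\bbQ$ be a small proper forcing and $\dot x$ a name for a point of $\CX$. There is a proper $\sigma$-ideal $I$ on $\CX \times \CY$ such that $\bbP_I$ is forcing equivalent to an iteration $\bbQ * \dot\bbA$, with $\dot x$ as the first coordinate of the generic point.
\end{lemma}

\begin{proof}
Assume $\bbQ \subseteq \cantor$, and let $\dot\bbA$ name $\bbA_{\dot G}$, where $\dot G$ is the generic filter. The iteration is proper. Let $\dot y$ name the set added by $\dot\bbA$. Let $I$ be generated by the $\borel$ sets which are forced not to contain $(\dot x, \dot y)$.

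Sending $B$ to the Boolean value of $(\dot x, \dot y) \in B$ is a $\sigma$-homomorphism whose kernel consists of the $\borel$ sets in $I$. The conditions $(q,(n,s,F))$ with $q \forces F \subseteq \dot G$ are dense. By Fact \ref{ad coding}, such a condition is in the generic filter exactly when $\dot y \cap \hat q$ is finite and $\dot y$ satisfies $(n,s,F)$. This is a $\borel$ property of $\dot y$. So the homomorphism has dense range.
\end{proof}

\begin{lemma}\label{inaccessible}
No small proper forcing, including the trivial one, forces that $\omega_1^{L[x]} = \omega_1$ for some real $x$.
\end{lemma}

\begin{proof}
When $I$ comes from Lemma \ref{idealize}, $(\mathsf{R})$ will be applied to sets $A \subseteq \CX \times \cantor$ with a dummy coordinate in $\CY$ added.

\medskip\noindent\underline{Claim 1}: Suppose a small proper $\bbQ$ forces $\dot x$ into a $\mathbf{\Pi}^1_2$ set $Z$. Then some condition forces $\dot x$ into a ground model $\analytic$ subset of $Z$.

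Proof of Claim 1: By Kond\^o's theorem, the complement of $Z$ is the projection of a $\coanalytic$ set $A$ whose sections have at most one point. Take $I$ from Lemma \ref{idealize} and $B$ from $(\mathsf{R})$. The set $B_0 = \{(x,y) \in B : x \notin Z\}$ is an injective projection of a $\borel$ set, so it is $\borel$. By Shoenfield absoluteness it is forced not to contain the generic point, so $B_0 \in I$. The projection of the $I^+$ set $B \setminus B_0$ is as required, by $\analytic$ absoluteness between the extensions by $\bbQ$ and $\bbQ * \dot\bbA$.

\medskip\noindent\underline{Claim 2}: $\omega_1^{L[a]} < \omega_1$ for every real $a$.

Proof of Claim 2: Suppose $\omega_1^{L[a]} = \omega_1$. By making $L[a]$-least choices, construct distinct $z_{\alpha,n} \in \cantor$, for $\alpha < \omega_1$ and $n \in \omega$, and injections $e_\alpha : \alpha \to \omega$ any two of which agree at all but finitely many points of their common domain. Both sequences are $\Sigma_1$ over $H_{\omega_1}$ in $a$. Say that $y \in \CY$ codes $f : \omega_1 \to \omega$ if $y \cap \hat z_{\alpha,n}$ is finite exactly when $f(\alpha) = n$. Define two subsets of $\baire \times \CY$:

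$(c,y) \in Z_0$ if $y$ codes some $f$ such that $f \res \alpha$ differs finitely from $c \circ e_\alpha$ for all $\alpha$.

$(c,y) \in Z_1$ if $y$ codes some $f$ such that $f(\alpha) \neq f(\beta)$ whenever $c \circ e_\alpha \subsetneq c \circ e_\beta$.

\noindent Both are $\Pi_1$ over $H_{\omega_1}$ in $a$, and so are $\mathbf{\Pi}^1_2$. Their projections to $\baire$ are disjoint. For if $(c,y) \in Z_0$, pressing down makes the finite difference constant on a stationary set. Then uncountably many of the $c \circ e_\alpha$ form a chain, and no function as in $Z_1$ exists.

If $c$ is a Cohen real, then $\{c \circ e_\beta \res \alpha : \alpha \leq \beta < \omega_1\}$ is a Suslin tree in $V[c]$. (This is Todor\v{c}evi\'c's proof of a theorem of Shelah; see \cite{Jech}, Theorem 28.12.) One ccc forcing adds a cofinal branch to this tree, and another specializes it. Follow each by almost disjoint coding. For each $i < 2$ this gives a small ccc forcing, beginning with Cohen forcing, which forces $(\dot c, \dot y) \in Z_i$.

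Apply Claim 1 below an arbitrary Cohen condition. By $\analytic$ absoluteness, some stronger Cohen condition $t$ forces $\dot c$ into a $\analytic$ subset of the projection of $Z_i$. That subset is comeager in $U_t$. So both projections are comeager, which is a contradiction.

\medskip
Finally, suppose a small proper $\bbQ$ forces $\omega_1^{L[\dot x]} = \omega_1$. Let $A$ be the $\coanalytic$ set of $(x,w)$ such that $w \in \WO$ and $L_{|w|+1}[x] \setminus L_{|w|}[x]$ contains a real. The order types in $A_x$ are cofinal in $\omega_1^{L[x]}$, so $A_x$ is $\borel$ by Claim 2. Take $I$ from Lemma \ref{idealize} and $B$ from $(\mathsf{R})$. By boundedness there is $\beta < \omega_1$ such that $|w| < \beta$ whenever $(x,y) \in B$ and $(x,w) \in A$. This statement is $\mathbf{\Pi}^1_2$, so it persists to forcing extensions. Hence $B$ forces $\omega_1^{L[\dot x]} \leq \beta$, a contradiction.
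\end{proof}

Write $\kappa = \omega_1$ for the rest of the argument. By Lemma \ref{inaccessible}, $\kappa$ is inaccessible in $L$. Call $A \subseteq \kappa$ \emph{reshaped} if club many $\alpha < \kappa$ are countable in $L[A \cap \alpha]$.

\begin{lemma}\label{no reshaping}
No small proper forcing adds a reshaped set.
\end{lemma}

\begin{proof}
This is the coding argument of \cite{JS}. Let $A$ be reshaped, as witnessed by a club $C$ consisting of $0$ and limit ordinals. Form $A'$ by copying $A$ onto the even ordinals and, for each $\gamma \in C$, writing a code for the next point of $C$ on the odd ordinals in $[\gamma, \gamma + \omega)$. Every $\alpha < \kappa$ is countable in $L[A' \cap \alpha]$.

Let $z_\alpha$ be the $L[A' \cap \alpha]$-least element of $\cantor$ different from all $z_\beta$ with $\beta < \alpha$. Code $\{z_\alpha : \alpha \in A'\}$ by $y$ as in Fact \ref{ad coding}. Then $L[y]$ recovers the $z_\alpha$ and $A'$ by recursion, so $\omega_1^{L[y]} = \kappa$. The coding forcing is ccc of size $\aleph_1$. Composing it with a small proper forcing which adds $A$ would contradict Lemma \ref{inaccessible}.
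\end{proof}

Two combinatorial consequences will be drawn from this. The first uses the idea of coding along a tree with no branch, due to Harrington and Shelah \cite{HS} and developed in \cite{NN2}.

\begin{definition}
Suppose $A \subseteq \kappa$, $\chi$ is a $\Pi_1$ formula, and $\chi(\kappa, A)$ holds. Let
$$R(A,\chi) = \{\alpha < \kappa : L[A \cap \alpha] \models \text{``$\alpha$ is regular and uncountable, and $\chi(\alpha, A \cap \alpha)$''}\}.$$
Let $\CF$ be the family of subsets of $\kappa$ which contain some such $R(A,\chi)$.
\end{definition}

\begin{lemma}\label{filter}
$\CF$ is a proper normal filter containing the clubs.
\end{lemma}

\begin{proof}
If $C$ is a club and $\chi$ expresses unboundedness, then $R(C,\chi) \subseteq C$. Given pairs $(A_i, \chi_i)$ for $i < \kappa$, code them all into one set $A$ by G\"odel pairing. Using a universal $\Pi_1$ formula, let $\chi(\alpha, A \cap \alpha)$ say that $\alpha$ is closed under pairing and $\chi_i(\alpha, A_i \cap \alpha)$ holds for all $i < \alpha$. Since $\Pi_1$ statements pass to inner models, $R(A,\chi)$ is contained in the diagonal intersection of the $R(A_i, \chi_i)$. It remains to show that $R(A,\chi)$ is never empty. Suppose it is.

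Choose bijections $e_\eta : \omega \to \eta$ for infinite $\eta < \kappa$. Take $A' \subseteq \kappa$ and a club $C$ of ordinals closed under pairing so that $A' \cap \alpha$ codes $A \cap \alpha$ and $(e_\eta : \eta < \alpha)$ for all $\alpha \in C$. Let $S$ be the set of $\alpha \in C$ which are uncountable in $L[A' \cap \alpha]$. Each $\alpha \in S$ is the $\omega_1$ of that model, so $\chi(\alpha, A \cap \alpha)$ fails in $L[A \cap \alpha]$.

For $\alpha \in S$, the model $L[A' \cap \alpha]$ therefore has a transitive set of size $\alpha$ satisfying $\neg\chi(\alpha, A \cap \alpha)$. Copy its membership relation onto $\alpha$, with $0$ representing $\alpha$ and $1$ representing $A \cap \alpha$. Add the function $k$ sending each $\xi < \alpha$ to its representative, and the predicates $<$ and $A \cap \alpha$. The resulting structure is well-founded and satisfies these first order statements:
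\begin{itemize}
\item extensionality and $\neg\chi(0,1)$;
\item $k$ is an isomorphism from $<$ onto the members of $0$;
\item the members of $1$ are the $k(\xi)$ with $\xi \in A$.
\end{itemize}
Using pairing, code the membership relation, $k$, and Skolem functions for these statements by a function $b_\alpha : \alpha \to \alpha$ in $L[A' \cap \alpha]$.

Let $T = \{b_\alpha \res \xi : \alpha \in S \wedge \xi < \alpha\}$. A cofinal branch of $T$ would code a structure on $\kappa$, each countable part of which agrees with some $b_\alpha$. That structure would be well-founded and would satisfy the same Skolemized universal statements. Its collapse would be a transitive set satisfying $\neg\chi(\kappa, A)$, which is impossible. So $T$ has no uncountable branch. By \cite{BMR}, a ccc forcing of size at most $\aleph_1$ adds a function $f : T \to \omega$ which is injective on chains.

For $t \in T$, let $\eta$ be the least infinite ordinal containing the domain and range of $t$. Let $z_{t,n} \in \cantor$ code $n$ and the pullback of $(\eta, <, t)$ along $e_\eta$. Distinct pairs $(t,n)$ give distinct reals. Code $\{z_{t,f(t)} : t \in T\}$ by $y$ as in Fact \ref{ad coding}. For $\alpha \in S$, the family $(z_{b_\alpha \res \xi, n} : \xi < \alpha, n \in \omega)$ lies in $L[A' \cap \alpha]$, since $\alpha$ is regular there. So the injection $\xi \mapsto f(b_\alpha \res \xi)$ of $\alpha$ into $\omega$ lies in $L[A' \cap \alpha, y]$. The join of $A'$ and $y$ is thus reshaped, contrary to Lemma \ref{no reshaping}.
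\end{proof}

The second consequence adapts Schindler's argument for the properness of reshaping \cite{Schindler}.

\begin{lemma}\label{fast}
Suppose $\kappa$ is not ineffable in $L$. For every $A \subseteq \kappa$, there is a club almost contained in each club of $\kappa$ that belongs to $L[A]$.
\end{lemma}

\begin{proof}
Enlarge $A$ so that $\kappa = \omega_1^{L[A]}$. It suffices to find $g : \kappa \to \kappa$ eventually dominating every function in ${}^\kappa\kappa \cap L[A]$, since the limit ordinals closed under $g$ then form the required club. Suppose there is no such $g$.

Let $\bbQ$ consist of the $p : \delta \to 2$, for $\delta < \kappa$, such that every limit $\alpha \leq \delta$ is countable in $L[A \cap \alpha, p \res \alpha]$. The order is extension. For $\xi \geq \delta$, a condition $p$ of length $\delta$ has an extension $p^\xi$ of length $\xi + \omega$ which is $0$ at all new limit ordinals: write a code for $\xi + \omega$ on $(\delta, \delta + \omega)$, and $0$ elsewhere. Changing one of these values at a limit ordinal to $1$ still gives a condition. The forcing $\bbQ$ is small, and the join of its generic with $A$ is reshaped. So it is enough to show that $\bbQ$ is proper.

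Fix $(b_\alpha : \alpha < \kappa) \in L$ with $b_\alpha \subseteq \alpha$ such that, in $L$, each $b \subseteq \kappa$ satisfies $b \cap \alpha \neq b_\alpha$ on a club. Let $X \prec H_\Xi$ be countable and contain this sequence, $A$, and a condition $p_0$. Let $\alpha = X \cap \kappa$, and let $(\Delta_n : n \in \omega)$ list the dense open sets in $X$. If $\alpha$ is countable in $L[A \cap \alpha]$, the union of any $X$-generic sequence below $p_0$ is an $X$-generic condition. Assume then that it is not.

Let $\beta$ be the order type of $X \cap \Xi$. The collapse of $X \cap L[A]$ is $L_\beta[A \cap \alpha]$, so $\alpha = \omega_1^{L[A \cap \alpha]}$. Moreover $b_\alpha \notin L_\beta$. Otherwise $b_\alpha = b \cap \alpha$ for some $b \in X \cap L$, whereas $\alpha$ lies in every club in $X$. Hence $\beta < (\alpha^+)^L$. So there is $f : \alpha \to \alpha$ in $L[A \cap \alpha]$ eventually dominating all of ${}^\alpha\alpha \cap L_\beta[A \cap \alpha]$. Each $g \in X \cap {}^\kappa\kappa$ is exceeded cofinally often by some function in $X \cap L[A]$. Therefore $f(\xi) > g(\xi)$ for cofinally many $\xi < \alpha$. Let $C \in L[A \cap \alpha]$ be the club of limit ordinals below $\alpha$ closed under $f$. Fix $(\alpha_n : n \in \omega)$ cofinal in $\alpha$.

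Given $p_n \in X$, choose the map $\xi \mapsto p_n^\xi$ in $X$. Let $g(\xi)$ be the least length of an extension of $p_n^\xi$ in $\Delta_n$. Then $g \in X$. Pick $\xi$ with $\dom(p_n) \leq \xi < \alpha$ and $f(\xi) > g(\xi)$, and pick $r \in X \cap \Delta_n$ extending $p_n^\xi$ of length $g(\xi)$. No point of $C$ lies in $(\xi, g(\xi)]$, so $r$ is $0$ at all points of $C$ outside $\dom(p_n)$. Choose $\varepsilon_n \in C$ above $\alpha_n$ and $\dom(r)$. Extend $r$ to $p_{n+1} \in X$, with value $1$ at $\varepsilon_n$ and $0$ at the other new limit ordinals.

Let $q = \bigcup_n p_n$. The points of $C \setminus \dom(p_0)$ at which $q$ is $1$ are exactly the $\varepsilon_n$. So in $L[A \cap \alpha, q]$ the ordinal $\alpha$ has cofinality $\omega$, and hence is countable. Thus $q$ is an $X$-generic condition below $p_0$.
\end{proof}

The rest of the proof is a \L o\'s theorem for infinitary sentences in $L$. It uses condensation much as in Jensen's work on weak compactness in $L$ \cite{Jensen}.

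\begin{definition}
Let $\alpha$ be regular and uncountable in $L$, and let $\CH_\alpha = (H_{\alpha^+})^L$. For $x \in \CH_\alpha$, let $M(\alpha,x)$ be the least level of $L$ which contains $\alpha$ and $x$ and satisfies $\mathsf{ZF}^-$ together with ``the transitive closure of $x$ has size at most $\alpha$''. Let $\Th(\alpha,x)$ be the first order theory of $(M(\alpha,x), \in, \alpha, x)$ with constants for the ordinals below $\alpha$.

If $\beta < \alpha$ is regular and uncountable in $L$, let $x^\beta$ be the $\bar x \in \CH_\beta$ with $\Th(\beta, \bar x) \subseteq \Th(\alpha,x)$, when there is one.
\end{definition}

By condensation and minimality, every element of $M(\alpha,x)$ is definable from $\alpha$, $x$, and ordinals below $\alpha$. So $\Th(\alpha,x)$ determines $x$, and $x^\beta$ is unique. Also $(x^\beta)^\gamma = x^\gamma$ whenever the left side is defined.

\begin{lemma}\label{condensation}
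(a) If $X \in L$, $x \in X \prec \CH_\alpha$, and $\beta = X \cap \alpha < \alpha$ is regular and uncountable in $L$, then $x^\beta = \pi_X(x)$.

(b) Suppose $Z \subseteq \alpha$ is unbounded and the theories $\Th(\beta, y_\beta)$, for $\beta \in Z$, form a chain. Suppose $\alpha$ has uncountable cofinality in an inner model of $\mathsf{ZFC}$ containing this sequence. Then there is $y \in \CH_\alpha$ with $y^\beta = y_\beta$ for all $\beta \in Z$.
\end{lemma}

\begin{proof}
For (a), $\pi_X$ sends $M(\alpha,x)$ to $M(\beta, \pi_X(x))$. For (b), the inclusions of theories induce elementary embeddings $M(\beta, y_\beta) \to M(\beta', y_{\beta'})$ which fix the ordinals below $\beta$ and send $\beta$ to $\beta'$. The direct limit is well-founded by the cofinality assumption, so it is a level of $L$. The common image of the $\beta$ is $\alpha$. If $y$ is the common image of the $y_\beta$, the limit is $M(\alpha,y)$, since minimality is a first order property.
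\end{proof}

By (a), given finitely many elements of $\CH_\alpha$, there is a constructible club on whose $L$-regular points $\beta$ the operation $x \mapsto x^\beta$ acts on them as the collapse of an elementary submodel. In particular it respects syntax and quantifier rank there. This will be used without further mention.

\begin{definition}
Let $\xi \in \CH_\alpha$ be an ordinal. A set $Z \subseteq \alpha$ is \emph{$\xi$-correct at $\alpha$} if:

(i) $Z$ is an unbounded set of $L$-inaccessibles, almost contained in every constructible club of $\alpha$.

(ii) For each sentence $\varphi \in \CH_\alpha$ of quantifier rank at most $\xi$, and all large $\beta \in Z$, $\CH_\alpha \models \varphi \Leftrightarrow \CH_\beta \models \varphi^\beta$.
\end{definition}

An \emph{instance} of $\varphi = \bigvee \Phi$ is any $y \in \Phi$, and then $\varphi[y] = y$. An instance of $\varphi = (\exists v)\psi$ is any $y$, and then $\varphi[y] = \psi(y)$. A \emph{witness} is an instance $y$ with $\varphi[y]$ true. That $y$ is the $<_L$-least witness is expressed by the sentence
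$$\lw(\varphi,y) = \varphi[y] \wedge \bigwedge \{\neg\varphi[y'] : y' <_L y \text{ is an instance of } \varphi\}.$$
This sentence lies in $\CH_\alpha$ if $\varphi$ and $y$ do. Its quantifier rank is at most that of $\varphi$, and equals that of $\psi$ when $\varphi = (\exists v)\psi$.

\begin{lemma}\label{correctness reflects}
If $Z$ is $\xi$-correct at $\kappa$, then $\{\alpha : Z \cap \alpha \text{ is } \xi^\alpha\text{-correct at } \alpha\} \in \CF$.
\end{lemma}

\begin{proof}
Let $\chi(\alpha, Z, \xi)$ assert (i) above together with the following, for all sentences $\varphi \in \CH_\alpha$ of quantifier rank at most $\xi$:

(ii$'$) The truth value of $\varphi^\beta$ in $\CH_\beta$ is eventually constant on $Z$.

(iii$'$) If $\varphi$ is a disjunction or is existential, and this value is true, then the theories $\Th(\beta, y_\beta)$ eventually form a chain on $Z$. Here $y_\beta$ is the least witness for $\varphi^\beta$ in $\CH_\beta$.

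\noindent This is a $\Pi_1$ statement. Indeed, the $\CH_\beta$ and their satisfaction relations are computed inside $L_\alpha$, and the only unbounded quantifier is a universal one over levels of $L$.

If $Z$ is $\xi$-correct at $\kappa$, then $\chi(\kappa, Z, \xi)$ holds. For (iii$'$), let $y$ be the least witness for $\varphi$. Correctness for $\lw(\varphi,y)$ gives $y_\beta = y^\beta$ for all large $\beta \in Z$.

Conversely, suppose $\chi(\alpha, Z', \xi')$ holds in an inner model in which $\alpha$ is regular and uncountable. Then $Z'$ is $\xi'$-correct at $\alpha$, by induction on the complexity of $\varphi$. Atomic sentences are handled by Lemma \ref{condensation}(a), and negations by (ii$'$). Let $\varphi$ be a disjunction or existential. If it has a witness $y$, then by induction $y^\beta$ is eventually a witness for $\varphi^\beta$. If $\varphi^\beta$ is eventually true, then (iii$'$) and Lemma \ref{condensation}(b) give $y$ with $y^\beta = y_\beta$ eventually. This $y$ is an instance of $\varphi$, and $\varphi[y]^\beta$ is eventually true. By induction $\varphi[y]$ is true.

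Finally let $A \subseteq \kappa$ code $Z$ and $\Th(\kappa,\xi)$. For the $L$-regular $\alpha$ in some club, $A \cap \alpha$ codes $Z \cap \alpha$ and $\Th(\alpha, \xi^\alpha)$, and the latter determines $\xi^\alpha$ in a $\Delta_1$ way. So $\chi$ can be read as a $\Pi_1$ statement about $\alpha$ and $A \cap \alpha$. The set in the lemma contains the intersection of $R(A,\chi)$ with this club.
\end{proof}

\begin{theorem}\label{lower bound}
$\omega_1^V$ is ineffable in $L$ or infinitarily indescribable in $L$.
\end{theorem}

\begin{proof}
Suppose $\kappa$ is not ineffable in $L$. It will be shown by induction on $\xi < (\kappa^+)^L$ that some $Z_\xi \in \CF$ is $\xi$-correct at $\kappa$. This suffices. Given $a$ and a true sentence $\varphi$ of quantifier rank $\xi$ in $\CH_\kappa$, every large $\alpha \in Z_\xi$ has the form $X \cap \kappa$ for some $X \prec \CH_\kappa$ in $L$, of size $\alpha$ there, containing $a$ and $\varphi$. Then $\pi_X(\varphi) = \varphi^\alpha$, which is true in $\CH_\alpha$ once $\alpha$ is large enough.

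Suppose $Z_\eta$ is given for all $\eta < \xi$. The $L$-inaccessibles form a set in $\CF$. By Lemmas \ref{filter} and \ref{correctness reflects}, there is a set $Z \in \CF$ of $L$-inaccessibles which, for each $\eta < \xi$, is almost contained in
$$\{\alpha \in Z_\eta : Z_\eta \cap \alpha \text{ is } \eta^\alpha\text{-correct at } \alpha\}.$$
Let $A \subseteq \kappa$ code $Z$ and all the $Z_\eta$. Call a sentence $\varphi \in \CH_\kappa$ \emph{good} if there is a club $C \in L[A]$ such that $\CH_\kappa \models \varphi \Leftrightarrow \CH_\alpha \models \varphi^\alpha$ for all $\alpha \in Z \cap C$.

\medskip\noindent\underline{Claim}: If $\psi$ has quantifier rank $\eta < \xi$, then the sentence $\varphi = (\exists v)\psi$ is good.

Proof of Claim: If $\varphi$ has a witness $y$, apply the correctness of $Z_\eta$ to $\psi(y)$. So suppose $\varphi$ is false. It must be shown that $S = \{\alpha \in Z : \CH_\alpha \models \varphi^\alpha\}$ is nonstationary in $L[A]$. Suppose it is stationary there. Whenever $\varphi^\beta$ is true in $\CH_\beta$, let $y_\beta$ be its least witness.

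For large $\alpha \in S$, the set $Z_\eta \cap \alpha$ is $\eta^\alpha$-correct at $\alpha$, and $\lw(\varphi^\alpha, y_\alpha)$ has quantifier rank $\eta^\alpha$. So there is $\gamma_\alpha < \alpha$ such that, for all $\beta \in Z_\eta \cap (\gamma_\alpha, \alpha)$, $y_\beta$ exists and equals $(y_\alpha)^\beta$. By pressing down in $L[A]$, a single $\gamma$ works for unboundedly many $\alpha$. Hence the theories $\Th(\beta, y_\beta)$, for $\beta \in Z_\eta$ above $\gamma$, form a chain. Lemma \ref{condensation}(b) gives $y \in \CH_\kappa$ with $y^\beta = y_\beta$ for these $\beta$. Then $\psi(y)^\beta$ is true for all large $\beta \in Z_\eta$. By the correctness of $Z_\eta$, $\psi(y)$ is true, a contradiction.

\medskip
Atomic sentences are good, and so are negations of good sentences. Suppose $\Phi = \{\varphi_i : i < \kappa\}$ is a set of good sentences enumerated in $L$. On the $L$-regular points of a constructible club, $\Phi^\alpha = \{\varphi_i^\alpha : i < \alpha\}$. A diagonal intersection in $L[A]$ therefore shows that $\bigvee \Phi$ is good. Every sentence of quantifier rank at most $\xi$ is built by $\neg$ and $\bigvee$ from atomic sentences and sentences as in the Claim, so every such sentence is good. Let $C$ be the club given by Lemma \ref{fast} for $A$. Then $Z_\xi = Z \cap C$ belongs to $\CF$ and is $\xi$-correct at $\kappa$.
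\end{proof}

\begin{theorem}\label{main}
The following are equiconsistent over $\mathsf{ZFC}$:

(1) There is an infinitarily indescribable cardinal.

(2) Whenever $I$ is proper, $B$ is an $I^+$ $\borel$ set, and $E \in L(\bbR)$ is an equivalence relation with all $\analytic$ ($\coanalytic$, $\borel$) classes, there is an $I^+$ $\borel$ set $C \subseteq B$ such that $E \res C$ is $\analytic$ ($\coanalytic$, $\borel$, respectively).

(3) Question \ref{ksz} has a positive answer.

(4) The $\coanalytic$ version of Question \ref{ksz} has a positive answer.
\end{theorem}

\begin{proof}
Theorem \ref{model} produces a model of (2) from a model of (1). Statement (2) implies (3) and (4). If (3) or (4) holds, then (1) holds in $L$ by Theorem \ref{lower bound} and Fact \ref{ineffable}.
\end{proof}

\section{Canonicalization for All Equivalence Relations}\label{choiceless}

The proof in \cite{CM} uses $V = L(\mathscr{P}(\bbR))$ in order to apply an embedding theorem for proper forcing. The argument below does not look at generic extensions at all.

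\begin{fact}\label{determinacy}
Assume $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR$. Every set of reals has the Baire property, and well-ordered unions of meager sets are meager. Every set of reals is Suslin (Martin, Woodin).
\end{fact}

\begin{proof}
See \cite{Larson}.
\end{proof}

\begin{theorem}\label{adr}
Assume $\mathsf{ZF} + \mathsf{DC} + \mathsf{AD}_\bbR$. Every proper $\sigma$-ideal uniformizes every total relation, and so canonicalizes every relation.
\end{theorem}

\begin{proof}
Let $I$ be proper and $B$ an $I^+$ $\borel$ set. Let $D = p[T]$ be total, where $T$ is a tree on $\omega \times \omega \times \lambda$. For each $x$, let $\ell(x)$ be the leftmost branch of $T$ with first coordinate $x$.

For a countable set of reals $\sigma$, let $P_\sigma = \bbP_I \cap \sigma$. Let $\mathcal{G}_\sigma$ be the set of filters $g$ on $P_\sigma$ with two properties. For each $p \in P_\sigma$, $g$ contains $p$ or a condition incompatible with $p$. For each $n$, $g$ contains some $p$ with $B_p \subseteq U_t$ for some $t \in {}^n\omega$. This is a $G_\delta$ subset of ${}^{P_\sigma}2$, and the sets $O_p = \{g \in \mathcal{G}_\sigma : p \in g\}$ form a base for it. Each $g \in \mathcal{G}_\sigma$ determines a real $x_g$. Say that $p \in P_\sigma$ \emph{decides} $s \in T$ if $s \subseteq \ell(x_g)$ for comeager many $g \in O_p$. Let $\Delta^\sigma_n$ be the set of $p \in P_\sigma$ which decide some node of length $n$.

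For a family $\mathcal{A}$ of countable sets of reals, consider Solovay's game \cite{SolovayDC}: the players alternately play reals, and Player 2 wins if the set of all reals played is in $\mathcal{A}$. Let $\Delta_n$ be the set of $p \in \bbP_I$ such that Player 2 has a winning strategy for $\{\sigma : p \in \Delta^\sigma_n\}$.

Take a countable $M \prec V_\Xi$ containing $I$, $B$, and $T$, with $\Xi$ large, and let $\sigma = M \cap \bbR$. For $\mathcal{A} \in M$, one of the players has a winning strategy in $M$. When the opponent enumerates $\sigma$ against it, the set of reals played is exactly $\sigma$. So Player 2 has a winning strategy if and only if $\sigma \in \mathcal{A}$. It follows that $\Delta_n \cap \sigma = \Delta^\sigma_n$.

For this $\sigma$, each $O_p$ is nonempty, because the requirements defining $\mathcal{G}_\sigma$ are dense in $P_\sigma$. Partition $O_p$ according to the value of $\ell(x_g) \res n$. By Fact \ref{determinacy}, some piece is nonmeager, and so it is comeager in $O_q$ for some $q \leq p$. Thus $\Delta^\sigma_n$ is dense in $P_\sigma$. By elementarity, $\Delta_n$ is dense in $\bbP_I$.

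Let $C$ be the $I^+$ $\borel$ set of $M$-generic points of $B$, and let $x \in C$. For each $n$, some $p \in g_x$ decides a node $s_n \in T$ of length $n$. These nodes cohere, since $g_x$ is a filter and the $O_q$ are nonempty Baire spaces. The first coordinate of $s_n$ is $x \res n$, since $p$ has an extension $q \in g_x$ with $B_q \subseteq U_{x \res n}$. So $\bigcup_n s_n$ is a branch $(x, u(x), h)$ of $T$, and $(x,u(x)) \in D$. The value of $u(x) \res n$ depends only on which of the countably many sets $B_p$, for $p \in \Delta^\sigma_n$, contain $x$. Hence $u$ is $\borel$ on $C$.
\end{proof}

For consistency, much less is needed. A cardinal $\kappa$ is remarkable if and only if, for every regular $\theta > \kappa$, the $\Col(\omega,{<}\kappa)$-extension has stationarily many countable $X \prec H^V_\theta$ such that $X \cap \kappa \in \kappa$ and $X \cong H^V_\eta$ for some $V$-regular $\eta$. Remarkable cardinals remain remarkable in $L$. See \cite{Schindler} for both facts. They were applied to $\coanalytic$ equivalence relations with countable classes in \cite{Chan}.

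\begin{theorem}\label{remarkable}
Let $\kappa$ be remarkable in $L$, and let $G \subseteq \Col(\omega,{<}\kappa)$ be generic over $L$. Then $L(\bbR)^{L[G]}$ satisfies $\mathsf{ZF} + \mathsf{DC}$ together with ``every proper $\sigma$-ideal canonicalizes every relation''.
\end{theorem}

\begin{proof}
Work in $L[G]$, where $L(\bbR) \models \mathsf{ZF} + \mathsf{DC}$. In $L(\bbR)$, let $I$ be proper, $B$ an $I^+$ $\borel$ set, and $D$ a total relation defined from ordinals and a real $r$. Let $\Xi$ be large, and take a regular $\theta$ with $V_\Xi^{L(\bbR)} \in L_\theta(\bbR)$.

Choose $X \prec L_\theta$ as in the characterization of remarkability, containing $\kappa$ and names for $I$, $B$, $r$, and $V_\Xi^{L(\bbR)}$. Let $\alpha = X \cap \kappa$ and $\sigma = \bbR \cap L[G \res \alpha]$. The inverse collapse $L_\eta \to L_\theta$ lifts to $L_\eta[G \res \alpha] \to L_\theta[G]$, and this restricts to an elementary $j : L_\eta(\sigma) \to L_\theta(\bbR)$. The range of $j$ consists of the sets definable in $L_\theta(\bbR)$ from elements of $\sigma$ and $X \cap \theta$. Countable sequences of ordinals in $L[G]$ are constructible from reals. So $M = \mathrm{ran}(j) \cap V_\Xi^{L(\bbR)}$ belongs to $L(\bbR)$ and is a countable elementary submodel of $V_\Xi$ there. Let $C$ be the $I^+$ $\borel$ set of $M$-generic points of $B$.

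Let $P = \bbP_I \cap M = j^{-1}(\bbP_I)$. Since $\eta > \alpha$ is a cardinal of $L$, condensation shows that every subset of $\sigma$ in $L(\sigma)$ lies in $L_\eta(\sigma)$. So each dense subset of $P$ in $L(\sigma)$ is the trace on $\sigma$ of a dense subset of $\bbP_I$ in $M$. Hence $g_x$ is $P$-generic over $L(\sigma)$ for all $x \in C$. As $P$ and $r$ belong to $L(\sigma)$, Lemma \ref{solovay} uniformizes $D$ on $C$. Now apply Lemma \ref{uniformization}.
\end{proof}

\end{document}
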